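\documentclass[oneside,10pt,final]{amsart}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of probabilistic GWP for supercritical NLS]{Short proofs of probabilistic global wellposedness for the energy-supercritical Schr\"odinger equations on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gueye, Longmou-Moffo and Sy obtained invariant measures and almost surely global solutions, growing at most like $|t|^\epsilon$, for the defocusing Schr\"odinger equation in $H^s$, $s\le\frac d2$, on compact manifolds. We give two short and independent proofs of their theorem, both with $\epsilon=0$. The first uses standing waves and applies to all real powers of the nonlinearity. The second keeps their fluctuation-dissipation framework, but confines the dynamics to a ball of $H^s$, so that the support of the measure serves as the statistical ensemble. We also treat manifolds with boundary, except in a range of parameters where we show that the statement is false.
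\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $(M^d,g)$ be a smooth compact connected Riemannian manifold of dimension $d\ge3$, with Laplace--Beltrami operator $\Delta$. This paper is about the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\partial_tu=i\big(\Delta u-F(u)\big),\qquad F(u)=|u|^{2q}u,\qquad u|_{t=0}=u_0\in H^s(M^d),
\end{equation}
where $q\ge1$ is real. The Dirichlet condition is imposed if there is a boundary. Two quantities are formally conserved:
\[
m(u)=\int_{M^d}|u|^2dx,\qquad E(u)=\int_{M^d}\Big(\frac12|\nabla u|^2+\frac1{2q+2}|u|^{2q+2}\Big)dx .
\]
When the scaling exponent $\frac d2-\frac1q$ exceeds $1$, the equation is called energy supercritical. Neither quantity then controls a norm in which the local theory can be iterated.

\subsection{Background and earlier results}
For $s\le\frac d2$ the space $H^s$ contains unbounded functions, and the local theory rests on Strichartz estimates. Those relevant here are due to Burq, G\'erard and Tzvetkov \cite{BGT} and to Bourgain and Demeter \cite{BD}. Global existence for all data is not to be expected. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} found blow-up solutions of supercritical defocusing equations on $\R^d$, and a recent preprint \cite{OAI} announces an open set of such solutions on $\T^{12}$. One therefore looks for invariant sets of global solutions that carry an invariant measure.

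\subsection{Probabilistic approaches to the global regularity problem}
Three methods are involved in the result that we revisit.
\begin{enumerate}
\item \textbf{Gibbs measures.} Bourgain \cite{Bou} combined local wellposedness with tail bounds for invariant measures of the Galerkin projections. The outcome is a set of data with slowly growing solutions, the statistical ensemble. Other ways of passing from measures to individual solutions are developed in \cite{AFS,Sy26}.
\item \textbf{Fluctuation-dissipation.} Kuksin \cite{Kuk} and Kuksin and Shirikyan \cite{KS} add a damping of size $\alpha$ and a noise of size $\sqrt\alpha$, and let $\alpha\to0$ in the stationary measures. See also \cite{Shi,FZ}.
\item \textbf{The inviscid-infinite dimensional (IID) limit.} Sy \cite{Sy21} applies the second method to the Galerkin projections, and then the first to the resulting measures. The tail bounds come from a damping coefficient that grows with a Sobolev norm of the solution. This scheme is followed in \cite{SY,GLS}.
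\end{enumerate}

\subsection{Problematic and exposition of the main result}
Our aim is to simplify the proof of the main theorem of Gueye, Longmou-Moffo and Sy \cite[Theorem 1.1]{GLS}. Their thresholds are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|}
\hline
M^d&\text{general}&\text{torus}&\text{Zoll}\\ \hline
q_{M^d}&1&1+\frac2d&2\\ \hline
s_{M^d}&\frac d2-\frac1{2q}&\frac d2-\frac1q&\frac d2-\frac1q\\ \hline
\end{array}
\]
By a \emph{solution} on an interval $I\ni0$ we mean a function $u\in C(I;H^s)\cap L^{2q}_{\rm loc}(I;L^\infty)$ such that, in $L^2$,
\begin{equation}\label{Duhamel}
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau .
\end{equation}
This class contains the one in which uniqueness is stated in \cite{GLS}.

\begin{theorem}\label{main}
Let $q\ge q_{M^d}$ and $s\in(s_{M^d},\frac d2]$. If $M^d$ has a boundary, assume also that
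\begin{equation}\label{bdry}
2q\in\N\quad\text{or}\quad s<2q+\tfrac72 .
\end{equation}
Then there exist a Borel set $\Sigma\subset H^s$ and a Borel probability measure $\mu$ on $H^s$ with the following properties.
\begin{enumerate}
\item Each $u_0\in\Sigma$ has a unique global solution $\phi^tu_0$, and $\phi^t\Sigma=\Sigma$ for every $t\in\R$.
\item $\|\phi^tu_0\|_{H^s}\le C(\|u_0\|_{H^s})$ for all $u_0\in\Sigma$ and $t\in\R$.
\item $\mu(\Sigma)=1$.
\item Each map $\phi^t$ preserves $\mu$.
\item The law of $\|u\|_{L^2}$ under $\mu$ has a Lebesgue density.
\end{enumerate}
\end{theorem}

In \cite{GLS}, item (2) is the weaker bound $\|\phi^tu_0\|_{H^{s^-}}\le C(\|u_0\|_{H^s})(1+|t|)^\epsilon$, and $\Sigma$, $\mu$ depend on $\epsilon>0$. Condition \eqref{bdry} does not appear there. It is automatic for $d\le11$, and it cannot be removed: whenever it fails, the unit ball admits no nonzero global solution (Proposition \ref{obstruction}).

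Our first proof consists in observing that (1)--(5) hold for a standing wave with random amplitude and uniform phase. On a closed manifold, that is, one without boundary, this takes a few lines. The measure so obtained lives on a surface of periodic orbits, which the statement does not forbid.

One may want more than the statement, namely a measure produced, as in \cite{GLS}, by a noise acting on infinitely many modes. Our second proof provides this. It uses the product estimate
\begin{equation}\label{tame}
\|F(u)\|_{H^s}\le C\|u\|_{L^\infty}^{2q}\|u\|_{H^s}.
\end{equation}
On a closed manifold, \eqref{tame} is classical for all integers $q$ and all $s\geq0$. For other $q$ it requires $F$ to be smooth enough compared with $s$; see \cite[Chapter 5]{RS}. The proof in \cite{GLS} uses \eqref{tame} throughout and is written with the spectrum of a closed manifold. The next theorem thus assumes nothing that is not used there.

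Fix $R>0$ and numbers $a_n>0$ with $\sum_na_n^2(\lambda_n+\|e_n\|_{L^\infty}^2)<\infty$; the notation is that of Section \ref{notations}. On $U_N=\{u\in E_N:\|u\|_{H^s}<R\}$, consider for $\alpha\in(0,1)$ the equation
\begin{equation}\label{SDE}
du=\left[i\big(\Delta u-P_NF(u)\big)-\alpha\,\frac{(1-\Delta)^{s-1}u}{\big(1-R^{-2}\|u\|_{H^s}^2\big)^2}\right]dt+\sqrt\alpha\sum_{n=0}^Na_ne_n\,d\beta_n .
\end{equation}
The real and imaginary parts of the $\beta_n$ are independent standard Brownian motions. An \emph{IID limit} of \eqref{SDE} is a measure obtained from its stationary measures by taking weak limit points on $L^2$, first as $\alpha\to0$ and then as $N\to\infty$.

\begin{theorem}\label{second}
Let $M^d$ be closed, $q\ge q_{M^d}$ and $s\in(s_{M^d},\frac d2]$, and suppose that \eqref{tame} holds. Then \eqref{SDE} has IID limits. Every IID limit $\mu$ satisfies \textup{(1)--(5)}, with $\Sigma$ the support of $\mu$ in $L^2$ and with $C=R$ in \textup{(2)}.
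\end{theorem}

The idea of a damping coefficient depending on a Sobolev norm is Sy's \cite{Sy21}. The change made here is to let it become infinite on a sphere. The Galerkin measures are then supported in one fixed ball. The support of an invariant measure is an invariant set, so the trajectories starting there never leave the ball. This replaces the tail bounds, the construction of the ensemble, and the proofs that the ensemble is invariant and has full measure. The contraction argument, the Skorokhod representation and the C\'ordoba--C\'ordoba inequality are not needed either.

\begin{remark}
Since the damping is different, we do not claim that the measures of Theorem \ref{second} coincide with those of \cite{GLS}. Neither \cite{GLS} nor the present paper shows that an IID limit charges unbounded functions.
\end{remark}

\subsection{Organization of the paper}
Section \ref{Sec_waves} contains the whole proof of Theorem \ref{main}. Theorem \ref{second} is proved in Sections \ref{Sec_det}--\ref{Sec_IID}, which deal in turn with the convergence of Galerkin solutions, the dissipation of energy, and the IID limit. Section \ref{Sec_obs} justifies condition \eqref{bdry} and is used in neither proof.

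\subsection{General notations}\label{notations}
We write $\|\cdot\|$ for the norm of $L^2$, $\|\cdot\|_\sigma$ for that of $H^\sigma$, and $(u,v)=\operatorname{Re}\int u\bar v\,dx$. We set $p=2q+1$. If there is a boundary, the phase space $H^s$ consists of the functions of the usual Sobolev space that have zero trace. In all cases $s>\frac12$ and $0\le\frac d2-s<\frac1q$. The Borel sets of $H^s$ are the same for the topologies of $H^s$ and $L^2$, because $H^s$ is separable and its closed balls are closed in $L^2$.

On a closed manifold, $(e_n)_{n\ge0}$ is an orthonormal basis of real eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For $u=\sum\hat u_ne_n$ we take $\|u\|_\sigma^2=\sum(1+\lambda_n)^\sigma|\hat u_n|^2$. For $N\geq1$, $P_N$ is the orthogonal projector onto the complex span $E_N$ of $e_0,\dots,e_N$, and $P_\infty$ is the identity. The ball
\[
B=\{u:\|u\|_s\le R\}
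\]
is always equipped with the $L^2$ distance, for which it is compact.

\section{Standing waves and proof of the main theorem}\label{Sec_waves}

\subsection{Uniqueness}
The mean value theorem gives
\begin{equation}\label{Lip}
\|F(u)-F(v)\|\le C\big(\|u\|_{L^\infty}^{2q}+\|v\|_{L^\infty}^{2q}\big)\|u-v\| .
\end{equation}
For two solutions, the factor in parentheses is locally integrable in time. By \eqref{Duhamel} and Gronwall's lemma, solutions with the same datum coincide. In particular, the maps $\phi^t$ form a group on any invariant set of data with global solutions.

\subsection{Construction of the statistical ensemble}
\begin{lemma}\label{profiles}
Under the assumptions of Theorem \ref{main}, there are functions $Q_a\in H^s\cap C^2(M^d)$ and real numbers $\omega_a$, indexed by $a>0$, such that
\begin{equation}\label{elliptic}
-\Delta Q_a+F(Q_a)=\omega_aQ_a,\qquad\|Q_a\|=a .
\end{equation}
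The map $a\mapsto Q_a$ is continuous into $L^2$, and $a\mapsto\omega_a$ is Borel.
\end{lemma}

On a closed manifold one takes the constants $Q_a=a\operatorname{vol}(M^d)^{-1/2}$ and $\omega_a=Q_a^{2q}$. The case of a boundary is treated after the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma=\{e^{i\theta}Q_a:a>0,\ \theta\in\R/2\pi\mathbb Z\}$. This set is $\sigma$-compact in $L^2$, hence Borel. By \eqref{elliptic}, the solution starting from one of its points is
\[
\phi^t(e^{i\theta}Q_a)=e^{i(\theta-\omega_at)}Q_a .
\]
It is global and has constant $H^s$ norm, and $\phi^t$ rotates each circle $\{e^{i\theta}Q_a\}_\theta$. This gives (1) and (2).

Let $a$ be a positive random variable with any density, let $\theta$ be uniform and independent of $a$, and let $\mu$ be the law of $e^{i\theta}Q_a$. Then (3) holds. Conditionally on $a$, the angle $\theta-\omega_at$ is again uniform, which gives (4). Finally $\|e^{i\theta}Q_a\|=a$, which gives (5).
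\end{proof}

The density of $a$ is at our disposal. In particular, $\mu$ can be made to charge data of arbitrarily large size.

\subsection{The case of a boundary}
Here $Q_a$ is the ground state. Its construction is classical, and the convexity argument for uniqueness is that of \cite{BBL}. We use the standard $W^{2,r}$, Schauder and $H^\sigma$ regularity for the linear Dirichlet problem, the strong maximum principle and Hopf's lemma \cite{GT}.

\begin{proof}[Proof of Lemma \ref{profiles} when $\partial M^d\neq\emptyset$]
Minimize $E$ among the $v\in H^1_0\cap L^{p+1}$ with $\|v\|=a$. Rellich's theorem, weak lower semicontinuity and the inequality $E(|v|)\le E(v)$ give a minimizer $Q=Q_a\ge0$. It is the only nonnegative one. Indeed, if $\tilde Q\neq Q$ were another, then $v=|Q+i\tilde Q|/\sqrt2$ would be admissible, with
\[
|\nabla v|^2\le\tfrac12\big(|\nabla Q|^2+|\nabla\tilde Q|^2\big),\qquad v^{2q+2}\le\tfrac12\big(Q^{2q+2}+\tilde Q^{2q+2}\big).
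\]
The second inequality is strict where $Q\ne\tilde Q$, so $E(v)<E(Q)$, a contradiction. As $a'\to a$, we have $E(Q_{a'})\le E(\frac{a'}aQ_a)\to E(Q_a)$. Hence the $Q_{a'}$ are precompact in $L^2$, and each limit point is a nonnegative minimizer of norm $a$. This proves continuity.

The Euler--Lagrange equation is \eqref{elliptic}. Testing it with $Q$ gives $a^2\omega_a=\|\nabla Q\|^2+\int Q^{p+1}$, so $\omega_a$ is positive and Borel in $a$. Testing it with $w=(Q-\omega_a^{1/(2q)})_+$ gives
\[
\|\nabla w\|^2=\int(\omega_a-Q^{2q})\,Qw\,dx\le0 .
\]
Thus $Q$ is bounded, and $Q\in C^2(M^d)$ by elliptic regularity. If $p$ is an integer, iteration gives $Q\in C^\infty(M^d)$ and we are done.

Otherwise $y\mapsto y_+^p$ is locally of H\"older class $C^p$, and iteration gives $Q\in C^{p+2}(M^d)$. In the interior $Q$ is positive, hence smooth. On the boundary $\nabla Q\ne0$ by Hopf's lemma. Near a boundary point, $y=Q$ can therefore serve as the transverse coordinate of a chart of class $C^{\lfloor p\rfloor+2}$. For $0\le\sigma<p+\frac12$, such a chart preserves $H^\sigma$, and $y^p\in H^\sigma(0,1)$. Hence $\Delta Q=Q^p-\omega_aQ\in H^\sigma$, and $Q\in H^{\sigma+2}$. This covers every $s<p+\frac52=2q+\frac72$.
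\end{proof}

\section{Deterministic devices for the globalization}\label{Sec_det}
In Sections \ref{Sec_det}--\ref{Sec_IID} the assumptions are those of Theorem \ref{second}. Constants may depend on $M^d$, $q$, $s$, $R$ and $(a_n)$. They do not depend on $N$ or $\alpha$ unless we say so.

\subsection{Strichartz estimates}
The inequality $\|e^{it\Delta}f\|_{L^r([0,1];L^\ell)}\le C\|f\|_\delta$ is known in the following cases:
\begin{itemize}
\item on any closed manifold, for $r\ge2$, $\ell<\infty$, $\frac2r+\frac d\ell=\frac d2$ and $\delta=\frac1r$ \cite{BGT};
\item on the torus, for $r=\ell\ge\frac{2(d+2)}d$ and $\delta>\frac d2-\frac{d+2}r$ \cite{BD};
\item on a Zoll manifold, for $r=\ell=4$ and $\delta>\frac d4-\frac12$ \cite{BGT}. Interpolation with the Sobolev embedding into $L^\infty$ extends this to $r=\ell\ge4$ and $\delta>\frac d2-\frac{d+2}r$.
\end{itemize}
In each case $\delta+\frac d\ell$ can be made arbitrarily close to $s_{M^d}$ with $r$ slightly larger than $2q$. Fix $r>2q$ in this way, so that $s>\delta+\frac d\ell$ and hence $W^{s-\delta,\ell}\subset L^\infty$. We obtain
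\begin{equation}\label{Str}
\|e^{it\Delta}f\|_{L^r([0,1];L^\infty)}\le C\|f\|_s .
\end{equation}

\subsection{Convergence of bounded trajectories}
The vector field $X_N(u)=i(\Delta u-P_NF(u))$ is of class $C^2$ on $E_N$ and conserves $m$ and $E$. It therefore generates a global $C^2$ flow $\phi_N^t$.

\begin{lemma}[Convergence lemma]\label{conv}
Along a sequence $N\to\infty$, let $v_N\in E_N$ converge to $v$ in $L^2$. Suppose that $\phi_N^tv_N\in B$ for all $N$ and all $t\in\R$. Then \eqref{NLS} has a global solution $\phi^tv$ with values in $B$, and $\phi_N^tv_N\to\phi^tv$ in $L^2$ for each $t$.
\end{lemma}

\begin{proof}
Put $u_N(t)=\phi_N^tv_N$. For $t_0\in\R$ and $T\le1$, let $y(T)$ be the norm of $u_N$ in $L^r([t_0,t_0+T];L^\infty)$. Duhamel's formula, \eqref{Str}, \eqref{tame} and the Minkowski and H\"older inequalities give
\[
y(T)\le C_0\big(1+T^{1-2q/r}y(T)^{2q}\big).
\]
Since $y$ is continuous and $y(0)=0$, we have $y(T)\le2C_0$ as long as $T^{1-2q/r}(2C_0)^{2q}<1$. As $t_0$ is arbitrary, $(u_N)$ is bounded in $L^r(I;L^\infty)$ for every compact interval $I$.

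For $N\le N'\le\infty$ and $f,h\in B\cap L^\infty$, inequalities \eqref{Lip} and \eqref{tame} give
\begin{equation}\label{diff}
\|P_NF(f)-P_{N'}F(h)\|\le C\big(\|f\|_{L^\infty}^{2q}+\|h\|_{L^\infty}^{2q}\big)\big(\|f-h\|+\lambda_N^{-s/2}\big).
\end{equation}
By Gronwall's lemma, $\sup_I\|u_N-u_{N'}\|\le C_I(\|v_N-v_{N'}\|+\lambda_N^{-s/2})$ for $N\le N'<\infty$. So $u_N$ converges in $C(I;L^2)$, for every $I$, to a function $u$ with values in $B$. The $L^\infty$ norm is lower semicontinuous on $L^2$, so $u\in L^r_{\rm loc}(\R;L^\infty)$ by Fatou's lemma. Now \eqref{diff} with $N'=\infty$ lets us pass to the limit in Duhamel's formula, and $u$ satisfies \eqref{Duhamel}. Finally $F(u)\in L^1_{\rm loc}(\R;H^s)$ by \eqref{tame}, so \eqref{Duhamel} shows that $u\in C(\R;H^s)$.
\end{proof}

\section{Dissipation model and a priori estimates}\label{Sec_diss}
Set
\[
D=(1-\Delta)^{s-1},\qquad\rho(u)=1-R^{-2}\|u\|_s^2,\qquad b(u)=\rho(u)^{-2},
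\]
so that the damping in \eqref{SDE} is $\alpha b(u)Du$. Gradients of functions on $E_N$ are taken with respect to $(\cdot,\cdot)$. For instance, $\nabla E(u)=-\Delta u+P_NF(u)$. The dissipation rate of the energy has to be estimated only inside $B$.

\begin{lemma}\label{coercive}
For $u\in E_N\cap B$ we have $(Du,\nabla E(u))\ge\frac12\|u\|_s^2-C\|u\|_{s-1}^2$.
\end{lemma}

\begin{proof}
We have
\[
(Du,\nabla E(u))=\|u\|_s^2-\|u\|_{s-1}^2+(Du,F(u)),\qquad|(Du,F(u))|\le\|u\|_s\|F(u)\|_{s-2}.
\]
For $\sigma<s$ and any $\varepsilon>0$, one has $\|u\|_\sigma\le\varepsilon\|u\|_s+C_\varepsilon\|u\|_{s-1}$. It is therefore enough to find $\sigma<s$ with
\begin{equation}\label{subcrit}
\|F(u)\|_{s-2}\le C\|u\|_\sigma\qquad(u\in E_N\cap B).
\end{equation}

\emph{The case $s<2$.} Define $\ell\in(1,2)$ by $\frac d\ell=\frac d2+2-s$, and let $\sigma=\frac d2-\frac d{p\ell}$. The inequality $\sigma<s$ is equivalent to $\frac d2-s<\frac1q$. The embeddings $L^\ell\subset H^{s-2}$ and $H^\sigma\subset L^{p\ell}$ give $\|F(u)\|_{s-2}\le C\|u\|_\sigma^p\le CR^{2q}\|u\|_\sigma$.

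\emph{The case $s\ge2$.} We use Meyer's telescoping sum \cite{Mey}. Choose $\eta\in(\frac d2-s,\frac1q)$ and then $\sigma\in(s-2+2q\eta,s)$. Let $\Pi_j$ be the projector onto the modes with $1+\lambda_n\le4^j$, so that $\Pi_{-1}=0$. Then
\[
F(u)=\sum_{j\ge0}G_j,\qquad G_j=F(\Pi_ju)-F(\Pi_{j-1}u),
\]
and the sum is finite. Since $\|\Pi_ju\|_{L^\infty}\le C\|\Pi_ju\|_{s+\eta}\le C2^{j\eta}$, inequalities \eqref{Lip} and \eqref{tame} give
\[
\|G_j\|\le C2^{j(2q\eta-\sigma)}\|u\|_\sigma,\qquad\|G_j\|_s\le C2^{j(2q\eta+s-\sigma)}\|u\|_\sigma .
\]
By interpolation, $\|G_j\|_{s-2}\le C2^{j(2q\eta+s-2-\sigma)}\|u\|_\sigma$. The exponent is negative, and \eqref{subcrit} follows by summation.
\end{proof}

\section{IID limit and globalization}\label{Sec_IID}
The proof of Theorem \ref{second} now takes four steps.
\begin{itemize}
\item Step 1: stationary measures exist, and the mean of $b$ under them is uniformly bounded.
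\item Step 2: their inviscid limits are invariant under $\phi_N^t$ and supported in $B$.
\item Step 3: the limit $N\to\infty$ gives (1)--(4).
\item Step 4: the balance relation for functions of the mass gives (5).
\end{itemize}

\subsection{Estimates on the stationary measures}
Let $\Delta_n$ be the Laplacian in the variable $\hat u_n\in\R^2$. The generator of \eqref{SDE} is
\[
Lf=(X_N,\nabla f)+\alpha\Big[\frac12\sum_{n\le N}a_n^2\Delta_nf-b\,(Du,\nabla f)\Big].
\]
We understand stationarity in the sense of the Fokker--Planck equation: a probability measure $\nu$ on $U_N$ is \emph{stationary} if $\int b\,d\nu<\infty$ and
\begin{equation}\label{stat}
\int Lf\,d\nu=0\qquad\text{for all }f\in C^2(E_N).
\end{equation}

\begin{lemma}\label{exist}
A stationary measure exists for all $N$ and $\alpha$.
\end{lemma}

\begin{proof}
This is the Krylov--Bogoliubov argument with a Lyapunov function, as in \cite{Kha}. In this proof constants depend on $N$ and $\alpha$. Let $V=-\log\rho\ge0$. Its first and second derivatives are $O(\rho^{-2})$ on $U_N$. By equivalence of norms on $E_N$,
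\[
(Du,\nabla V)=\frac{2\|u\|_{2s-1}^2}{R^2\rho}\ge c\,\frac{1-\rho}\rho .
\]
Hence $LV\le C\rho^{-2}-c\alpha(1-\rho)\rho^{-3}\le C_1-c_1\rho^{-3}$, with $c_1>0$.

The drift of \eqref{SDE} is locally Lipschitz in $U_N$. The solution $u(t)$ starting from $0$ thus exists up to the first time $\tau_k$ at which $V=k$, for every $k$. It\^o's formula gives
\[
k\,\mathbb P(\tau_k\le T)+c_1\,\mathbb E\int_0^{T\wedge\tau_k}\rho(u(t))^{-3}dt\le C_1T .
\]
Letting $k\to\infty$, we see that $u$ stays in $U_N$ for all time. Moreover, the averages $\nu_T=\frac1T\int_0^T\operatorname{Law}(u(t))\,dt$ satisfy $\int\rho^{-3}d\nu_T\le C_1/c_1$. They are therefore tight in $U_N$, and $b=\rho^{-2}$ is uniformly integrable with respect to them. For $f\in C^2(E_N)$, the function $Lf$ is continuous on $U_N$, $|Lf|\le C_fb$, and
\[
\int Lf\,d\nu_T=\frac{\mathbb Ef(u(T))-f(0)}T\longrightarrow0\qquad(T\to\infty).
\]
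So every weak limit point of $\nu_T$ is stationary.
\end{proof}

Put $A_N=\sum_{n\le N}a_n^2$, $A=\sum_na_n^2$ and $S(u)=\sum_na_n^2|\hat u_n|^2$. The function $S$ is continuous on $L^2$, and $0<S(u)\le A\,m(u)$ for $u\ne0$.

\begin{proposition}
Every stationary measure $\nu$ satisfies
\begin{gather}
\int\Big[k(m)\big(A_N-b\,\|u\|_{s-1}^2\big)+k'(m)\,S\Big]d\nu=0\qquad\text{for all }k\in C^1(\R),\label{balance}\\
\int b\,d\nu\le C.\label{meanb}
\end{gather}
\end{proposition}

\begin{proof}
Identity \eqref{balance} is \eqref{stat} for $f=h(m)$ with $h'=k$, because $(X_N,\nabla m)=0$. With $k=1$ it reads $\int b\,\|u\|_{s-1}^2d\nu=A_N$.

Next take $f=E$. We have $(X_N,\nabla E)=0$ and, since $H^s\subset L^{2q}$,
\[
\frac12\sum_{n\le N}a_n^2\Delta_nE=\sum_{n\le N}a_n^2\Big(\lambda_n+(q+1)\int|u|^{2q}e_n^2\,dx\Big)\le C\qquad\text{on }U_N .
\]
Thus $\int b\,(Du,\nabla E)\,d\nu\le C$, and Lemma \ref{coercive} gives $\int b\,\|u\|_s^2\,d\nu\le C$. Finally $b\le2$ where $\|u\|_s\le R/2$, so $b\le2+4R^{-2}b\,\|u\|_s^2$ everywhere. This proves \eqref{meanb}.
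\end{proof}

\subsection{Inviscid limit}
All the stationary measures are carried by the compact space $B$, so IID limits exist. Fix $N$, and let $\mu_N$ be a weak limit of stationary measures along a sequence $\alpha\to0$. By \eqref{stat} and \eqref{meanb}, these measures satisfy $|\int(X_N,\nabla f)\,d\nu|\le C_{f,N}\,\alpha$. Hence
\[
\int(X_N,\nabla f)\,d\mu_N=0\qquad\text{for all }f\in C^2(E_N).
\]
Applied to $f\circ\phi_N^t$, this says that $\frac d{dt}\int f\circ\phi_N^t\,d\mu_N=0$. So the homeomorphisms $\phi_N^t$ preserve $\mu_N$, and with it the set $K_N=\supp\mu_N$:
\begin{equation}\label{trapped}
\phi_N^tK_N=K_N\subset B\qquad\text{for all }t\in\R .
\end{equation}

\subsection{The support as statistical ensemble}
Let $\mu_N\to\mu$ weakly along a sequence $N\to\infty$, and let $\Sigma=\supp\mu\subset B$. Then (3) holds. We use twice the following consequence of the portmanteau theorem: each point in the support of a weak limit is a limit of points in the supports of the approximating measures.

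First, each $v\in\Sigma$ is a limit of points $v_N\in K_N$. By \eqref{trapped} and Lemma \ref{conv}, the solution $\phi^tv$ is global and $\|\phi^tv\|_s\le R$ for all $t$. It is unique by \eqref{Lip}. This gives (2) and the first part of (1).

Next, fix $t$ and let $\pi_N$ be the image of $\mu_N$ under $v\mapsto(v,\phi_N^tv)$. This is a measure on $B\times B$ with both marginals equal to $\mu_N$. A subsequence converges to a measure $\pi$ with both marginals equal to $\mu$. As $B$ is compact, each of the two projections maps $\supp\pi$ onto $\Sigma$. Any point of $\supp\pi$ is a limit of points $(v_N,\phi_N^tv_N)$ with $v_N\in K_N$, so it has the form $(v,\phi^tv)$ by Lemma \ref{conv}. Thus
\[
\supp\pi=\{(v,\phi^tv):v\in\Sigma\}.
\]
This graph is compact, so $\phi^t$ is continuous on $\Sigma$. Its second projection is $\Sigma$, so $\phi^t\Sigma=\Sigma$. Both marginals of $\pi$ are $\mu$, so $\phi^t$ maps $\mu$ to $\mu$. This proves (1) and (4).

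\subsection{The law of the mass}
As in Shirikyan's work \cite{Shi}, we derive (5) from \eqref{balance}. Two choices of $k$ suffice.

Take first $k(x)=\int_x^\infty\psi$, where $\psi\in C_c(\R)$ is nonnegative. Then \eqref{balance} gives $\int\psi(m)S\,d\nu\le A\int_\R\psi$. The integrand is continuous on $B$, so the same bound holds for $\mu$. In other words, the image of $S\,d\mu$ under $m$ is at most $A$ times Lebesgue measure. Since $S>0$ away from the origin,
\begin{equation}\label{null}
\mu\{u\ne0:m(u)\in Z\}=0\qquad\text{for every Borel set $Z$ of Lebesgue measure zero.}
\end{equation}

Take now $k(x)=e^{-x/\delta}$ with $\delta>0$. By interpolation, $\|u\|_{s-1}^2\le Cm^\gamma$ on $B$, where $\gamma=\min(1,\frac1s)$. Hence $e^{-m/\delta}\|u\|_{s-1}^2\le C\delta^\gamma$. From \eqref{balance}, \eqref{meanb} and $S\le Am$ we get
\[
A_N\int e^{-m/\delta}d\nu\le C\delta^\gamma+A\int\frac m\delta e^{-m/\delta}d\nu .
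\]
Both integrands are continuous on $B$, so in the IID limit
\[
A\,\mu(\{0\})\le C\delta^\gamma+A\int\frac m\delta e^{-m/\delta}d\mu .
\]
As $\delta\to0$, the right side tends to $0$ by dominated convergence. So $\mu(\{0\})=0$. With \eqref{null}, this shows that $m$ has an absolutely continuous law, and hence so does $\|u\|=\sqrt m$. Theorem \ref{second} is proved.\qed

\section{An obstruction at the boundary}\label{Sec_obs}
The next proposition shows that on the ball, when \eqref{bdry} fails, (1) and (3) force $\mu=\delta_0$, which contradicts (5). An example is $d=12$, $q=\frac54$, $s=6$.

\begin{proposition}\label{obstruction}
Let $M^d$ be the closed unit ball of $\R^d$, $q\ge1$ and $\frac d2-\frac1{2q}<s\le\frac d2$. Suppose that $2q\notin\N$ and $s\ge2q+\frac72$. If $u\in C(\R;H^s)$ satisfies \eqref{Duhamel}, then $u=0$.
\end{proposition}

\begin{proof}
Since $d\ge2s\ge2p+5$ and $\frac d2-s<\frac1{p-1}$, we have $H^s\subset L^{2p}\cap W^{2,p}$. In particular $F(u)\in C(\R;L^2)$ and $u\in C^1(\R;L^2)$. For $\chi\in C_c^\infty(\R)$, the equation gives
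\[
G:=\int\chi F(u)\,dt=\int(\chi\Delta u-i\chi'u)\,dt\in H^{s-2}\subset H^{p+1/2}.
\]
Near the boundary, regard $G$ and $u(t)$ as functions of $y=1-|x|\in[0,\frac12]$ whose values are functions on the sphere $\mathbb S$. As $p\notin\N$, the space $H^{p+1/2}((0,\frac12);L^2(\mathbb S))$ embeds in the H\"older space $C^p([0,\frac12];L^2(\mathbb S))$. Smooth functions are dense in the former, so
\[
G(y)=P(y)+o(y^p)\quad\text{in }L^2(\mathbb S)\text{ as }y\to0,
\]
where $P$ is a polynomial of degree at most $\lfloor p\rfloor$ with coefficients in $L^2(\mathbb S)$.

On the other hand, $u\in C(\R;W^{2,p})$ vanishes at $y=0$. Hence $u(t,y)/y\to v(t):=\partial_yu(t,0)$ in $L^p(\mathbb S)$, locally uniformly in $t$, and
\[
y^{-p}G(y)\longrightarrow\int\chi F(v)\,dt\quad\text{in }L^1(\mathbb S).
\]
Comparing the two expansions, we find that $P=0$, and then that this limit is zero. Since $\chi$ is arbitrary, $v=0$. Therefore $u(t)\in H^2_0$ for all $t$.

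The virial identity \cite{Gla} for $J(t)=\int|x|^2|u|^2dx$ thus has no boundary term. With Poincar\'e's inequality and conservation of mass, it gives
\[
J''(t)=8\|\nabla u\|^2+\frac{4dq}{q+1}\int|u|^{2q+2}dx\ge c\,\|u_0\|^2\qquad(t\in\R).
\]
But $0\le J\le\|u_0\|^2$ on $\R$. So $u_0=0$, and $u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} Z.~Ammari, S.~Farhat and V.~Sohinger. Almost sure existence of global solutions for general initial value problems. arXiv:2305.17789.

\bibitem{BBL} R.~Benguria, H.~Brezis and E.~H. Lieb. The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules. \emph{Comm. Math. Phys.}, 79:167--180, 1981.

\bibitem{Bou} J.~Bourgain. Periodic nonlinear Schr\"odinger equation and invariant measures. \emph{Comm. Math. Phys.}, 166:1--26, 1994.

\bibitem{BD} J.~Bourgain and C.~Demeter. The proof of the $l^2$ decoupling conjecture. \emph{Ann. of Math.}, 182:351--389, 2015.

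\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov. Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds. \emph{Amer. J. Math.}, 126:569--605, 2004.

\bibitem{FZ} B.~Ferrario and M.~Zanella. Stationary solutions for the nonlinear Schr\"odinger equation. arXiv:2305.10393.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{Gla} R.~T. Glassey. On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations. \emph{J. Math. Phys.}, 18:1794--1797, 1977.

\bibitem{GLS} S.~Gueye, F.~G. Longmou-Moffo and M.~Sy. Probabilistic global-wellposedness for the energy-supercritical Schr\"odinger equations on compact manifolds. arXiv:2502.08812.

\bibitem{Kha} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Second edition, Springer, 2012.

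\bibitem{Kuk} S.~Kuksin. The Eulerian limit for 2D statistical hydrodynamics. \emph{J. Stat. Phys.}, 115:469--492, 2004.

\bibitem{KS} S.~Kuksin and A.~Shirikyan. Randomly forced CGL equation: stationary measures and the inviscid limit. \emph{J. Phys. A}, 37:3805--3822, 2004.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel. On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations. \emph{Invent. Math.}, 227:247--413, 2022.

\bibitem{Mey} Y.~Meyer. Remarques sur un th\'eor\`eme de J.-M. Bony. \emph{Rend. Circ. Mat. Palermo (2)}, Suppl.~1:1--20, 1981.

\bibitem{OAI} OpenAI. Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus. Preprint, github.com/openai/math, September 2026.

\bibitem{RS} T.~Runst and W.~Sickel. \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter, 1996.

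\bibitem{Shi} A.~Shirikyan. Local times for solutions of the complex Ginzburg--Landau equation and the inviscid limit. \emph{J. Math. Anal. Appl.}, 384:130--137, 2011.

\bibitem{Sy21} M.~Sy. Almost sure global well-posedness for the energy supercritical Schr\"odinger equations. \emph{J. Math. Pures Appl.}, 154:108--145, 2021.

\bibitem{Sy26} M.~Sy. Regularity and pathwise bounds for probabilistic solutions of PDEs. arXiv:2602.16478.

\bibitem{SY} M.~Sy and X.~Yu. Almost sure global well-posedness for the energy supercritical NLS on the unit ball of $\R^3$. arXiv:2007.00766.

\end{thebibliography}
\end{document}
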